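\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\U{{\bf U}}
\def\Q{{\bf Q}}
\def\Lm{{\Lambda}}
\def\Nn{{\mathcal N}}
\def\hb{\vrule height0.18cm width0.14cm $\,$}
\numberwithin{equation}{section}

\title{Counting elliptic closed geodesics on bumpy Finsler manifolds by the constant term of the Morse series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Duan and Xie determined the number of prime closed geodesics of an irreversible bumpy Finsler metric on a compact simply connected manifold with $H^*(M;\Q)\cong T_{d,n+1}(x)$, when these geodesics are all elliptic and finite in number. It equals $\frac{dn(n+1)}{2}$ for even $d$ and $d+1$ for odd $d$. We give a short proof which uses no common index jump or index recurrence theorem. When the Morse series is evaluated at $e^{-s}$ and $s\to0^+$, each prime closed geodesic contributes $-\frac12$ to the constant term. So their number can be read off from the Poincar\'e series of the free loop space.}
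\end{abstract}

\section{Introduction and main result}

Let $(M,F)$ be a compact Finsler manifold and $S^1=\R/\Z$. The iterates of a closed geodesic $c:S^1\to M$ are the curves $c^m(t)=c(mt)$, $m\ge1$, and $c$ is {\it prime} when it is not an iterate of a shorter closed geodesic. Two prime closed geodesics are {\it distinct} unless they differ by a translation of the parameter. We write $\Nn(M,F)$ for the number of distinct prime closed geodesics. Let $P_c$ be the linearized Poincar\'e map of $c$, a real symplectic matrix of order $2(\dim M-1)$. One calls $c$ {\it elliptic} when the spectrum $\sigma(P_c)$ lies on the unit circle $\U\subset\C$, and {\it non-degenerate} when $1\notin\sigma(P_c)$. The metric is {\it bumpy} when every closed geodesic, prime or not, is non-degenerate.

In view of the theorems of Gromoll and Meyer \cite{GrM69} and of Vigu\'e-Poirrier and Sullivan \cite{ViS76}, the simply connected manifolds of interest in the multiplicity problem are those with
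\begin{equation}
H^*(M;\Q)\cong T_{d,n+1}(x)=\Q[x]/(x^{n+1}),\qquad \deg x=d\ge2,\quad n\ge1. \label{1.1}
\end{equation}
Here $\dim M=dn$, and odd $d$ forces $n=1$. The simply connected compact rank one symmetric spaces are of this kind. On them Katok \cite{Kat73} found irreversible Finsler metrics with only finitely many prime closed geodesics, all elliptic (cf. also \cite{Zil82}). Duan, Long and Wang \cite{DLW16} conjectured that the number occurring in these examples is the only possible finite value of $\Nn(M,F)$. After work of Duan and Liu \cite{DL16} on spheres, Duan and Xie established the following case of the conjecture.

\medskip

{\bf Theorem 1.1.} (Theorem 1.1 of \cite{DX22}) {\it Let $F$ be an irreversible bumpy Finsler metric on a compact simply connected manifold $M$ for which (\ref{1.1}) holds. Suppose that every prime closed geodesic of $F$ is elliptic. Then $\Nn(M,F)=+\infty$, or else
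$$ \Nn(M,F)=\begin{cases}\frac{dn(n+1)}{2}, & \text{if $d$ is even},\\ d+1, & \text{if $d$ is odd}.\end{cases} $$}

The proof in \cite{DX22} starts from the observation that all Morse indices have the same parity, so that the Morse inequalities are equalities. Its main part applies the enhanced common index jump theorem of \cite{DLW16} at two jumps which are symmetric to each other. The geodesics on either side of a jump are counted by means of Rademacher's mean index identity \cite{Rad89} and exact formulae for partial sums of Betti numbers. Even and odd $d$ are treated separately.

The closest later results are those of Abreu and Macarini \cite{AM24}, \cite{AM26}, which build on work of G\"urel \cite{Gur15} and of Ginzburg, G\"urel and Macarini \cite{GGM18}. On large classes of contact manifolds, they show that a non-degenerate Reeb flow whose indices all have one parity has finitely many simple closed orbits, and they determine how many. In \cite{AM26} this number is expressed through the deviation of a partial sum of Betti numbers from its linear growth. These proofs rely on resonance relations and on the index recurrence theorem, a counterpart of the enhanced common index jump theorem.

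The aim of this paper is a simpler proof of Theorem 1.1. We keep the parity observation of \cite{DX22} and replace everything after it by the expansion
\begin{equation}
\sum_{m\ge1}e^{-s\,i(c^m)}=\frac{1}{\hat i(c)\,s}-\frac12+o(1),\qquad s\to0^+, \label{1.2}
\end{equation}
where $i$ is the Morse index and $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$ is the mean index. It holds because $i(c^m)-m\hat i(c)$ is bounded and has average zero. The constant term does not depend on $c$, so the sum of (\ref{1.2}) over the prime closed geodesics has constant term $-\frac12\Nn(M,F)$. Each geodesic is thus studied by itself, and the iterates of different geodesics never have to be synchronized. The mean index identity and the partial sums of Betti numbers are not needed, and one computation covers both parities of $d$.

Comparing the leading terms of the Morse and Poincar\'e series is the idea behind the mean index identity of \cite{Rad89}, and we carry this comparison one order further. The same device is classical for exact covering systems (cf. Fraenkel \cite{Fra73} and Porubsk\'y \cite{Por75}). If $k$ residue classes $a_j$ mod $n_j$, with $0\le a_j<n_j$, partition $\Z$, then the pole of the generating function gives $\sum 1/n_j=1$, and its constant term gives $\sum a_j/n_j=(k-1)/2$. We know of no earlier use of the constant term to count closed geodesics.

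Section 2 states the four classical facts on closed geodesics that we use, and Section 3 contains the proof. We write $\N$ and $\N_0$ for the positive and the non-negative integers, and $[a]$ and $\{a\}=a-[a]$ for the integer and fractional parts of $a\in\R$. Homology is singular homology over $\Q$.

\section{Morse theory and Morse indices of closed geodesics}

\subsection{Morse theory on the free loop space}

Let $\Lm$ be the space of $H^1$-loops in $M$, on which $S^1$ acts by translating the parameter. Closed geodesics are the non-constant critical points of the energy $E(\gamma)=\frac12\int_{S^1}F(\gamma,\dot\gamma)^2dt$. Put
$$ X=\Lm/S^1,\qquad X^a=\{\gamma\in\Lm\mid E(\gamma)\le a\}/S^1,\qquad b_p=\dim H_p(X,X^0). $$
The first fact describes the passage through a critical level.

\medskip

{\bf Proposition 2.1.} (cf. \cite{Rad89} and Section 6, especially Satz 6.11, of \cite{Rad92}) {\it Let $F$ be bumpy and $0\le a<b$. Suppose that $b$ is a regular value of $E$, that $a$ is regular or zero, and that $(a,b)$ contains at most one critical value. Then $\dim H_p(X^b,X^a)$ is the number of orbits $S^1\cdot c^m$, with $c$ a prime closed geodesic and $m\in\N$, such that}
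$$ a<E(c^m)<b,\qquad i(c^m)=p,\qquad i(c^m)-i(c)\in2\Z. $$

The second fact is purely topological.

\medskip

{\bf Proposition 2.2.} (Theorem 2.4 and Remark 2.5 of \cite{Rad89}, cf. also \cite{Hin84} and Section 2.3 of \cite{DuL10}) {\it Let $M$ be compact and simply connected, and assume (\ref{1.1}). Set $D=d(n+1)-2$ for even $d$, and $D=d-1$ for odd $d$. Then}
\begin{equation}
B(t):=\sum_{p\ge0}b_pt^p=\left(\frac{1}{1-t^2}+\frac{t^D}{1-t^D}\right)\sum_{j=1}^nt^{jd-1},\qquad |t|<1. \label{2.1}
\end{equation}

\subsection{Iteration and parity of the Morse index}

The third fact is Bott's formula.

\medskip

{\bf Proposition 2.3.} (\cite{Bot56}; for Finsler metrics cf. Section 4 of \cite{Rad92}, and Theorem 9.2.1 and Chapter 12 of \cite{Lon02}) {\it For each closed geodesic $c$ there is a function $I_c:\U\to\N_0$ which is locally constant on $\U\setminus\sigma(P_c)$ and satisfies $I_c(\bar\omega)=I_c(\omega)$ and}
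\begin{equation}
i(c^m)=\sum_{\omega^m=1}I_c(\omega),\qquad \forall\ m\in\N. \label{2.2}
\end{equation}

On an orientable manifold, the Morse index of a non-degenerate closed geodesic $c$ is the Conley--Zehnder index of a symplectic path from $I$ to $P_c$ (Theorem 1.1 of \cite{Liu05}). The determinant property of that index (Section 2.4 of \cite{Sal99}) gives the last fact.

\medskip

{\bf Proposition 2.4.} {\it A non-degenerate closed geodesic $c$ on an orientable Finsler manifold $M$ satisfies}
\begin{equation}
(-1)^{i(c)}=(-1)^{\dim M-1}\,{\rm sign}\det(I-P_c). \label{2.3}
\end{equation}

\section{Proof of Theorem 1.1}

Let $(M,F)$ be as in Theorem 1.1. Assume that $q=\Nn(M,F)$ is finite, and let $c_1,\dots,c_q$ be the distinct prime closed geodesics. The linearized Poincar\'e map of $c_k^m$ is $P_{c_k}^m$ and $F$ is bumpy, so no eigenvalue of $P_{c_k}$ is a root of unity.

\medskip

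{\bf Claim 1.} {\it For every $p\in\N_0$ we have $b_p=\#\{(k,m)\mid 1\le k\le q,\ m\in\N,\ i(c_k^m)=p\}$. Hence}
\begin{equation}
\sum_{k=1}^q\sum_{m\ge1}e^{-s\,i(c_k^m)}=B(e^{-s}),\qquad \forall\ s>0. \label{3.1}
\end{equation}

The eigenvalues of $P_{c_k}^m$ lie in $\U\setminus\{\pm1\}$. They therefore come in complex conjugate pairs, and $\det(I-P_{c_k}^m)>0$. By (\ref{2.3}), every $i(c_k^m)$ has the parity of $dn-1$.

The rest is Morse's lacunary principle. Choose $0=a_0<a_1<a_2<\cdots$ tending to $+\infty$ such that, for $j\ge1$, the value $a_j$ is regular and $(a_{j-1},a_j)$ contains at most one critical value. By Proposition 2.1, $H_*(X^{a_j},X^{a_{j-1}})$ has a basis with one element of degree $i(c_k^m)$ for each $c_k^m$ with energy in $(a_{j-1},a_j)$. All these degrees have the same parity. By induction on $j$, the homology $H_*(X^{a_j},X^0)$ lives in degrees of that parity, and the exact sequence of the triple breaks into
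$$ 0\to H_p(X^{a_{j-1}},X^0)\to H_p(X^{a_j},X^0)\to H_p(X^{a_j},X^{a_{j-1}})\to0. $$
Since $H_p(X,X^0)$ is the direct limit of the spaces $H_p(X^{a_j},X^0)$, Claim 1 follows.

\medskip

In the next two claims, $c$ is any one of $c_1,\dots,c_q$.

\medskip

{\bf Claim 2.} {\it We have $\hat i(c)>0$. The sequence $\delta_m=i(c^m)-m\hat i(c)$ is bounded, and its partial sums $S_m=\delta_1+\cdots+\delta_m$ satisfy $S_m/m\to0$.}

\medskip

Write the distinct eigenvalues of $P_c$ on $\U$ as $e^{\pm2\pi\sqrt{-1}\theta_j}$, where $0<\theta_1<\cdots<\theta_r<\frac12$ are irrational. By Proposition 2.3, $u\mapsto I_c(e^{2\pi\sqrt{-1}u})$ is an even step function on $[-\frac12,\frac12]$ which can jump only at the points $\pm\theta_j$. So there are integers $w_1,\dots,w_r$ such that, away from these points,
$$ I_c(e^{2\pi\sqrt{-1}u})=I_c(-1)+\sum_{j:\ |u|<\theta_j}w_j. $$
The $m$-th roots of unity correspond to $u=l/m$ with $l\in\Z$ and $-\frac m2<l\le\frac m2$. Exactly $2[m\theta_j]+1$ of them satisfy $|u|<\theta_j$. Thus (\ref{2.2}) gives
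$$ i(c^m)=mI_c(-1)+\sum_{j=1}^rw_j\bigl(2[m\theta_j]+1\bigr), $$
and consequently
$$ \hat i(c)=I_c(-1)+2\sum_{j=1}^rw_j\theta_j,\qquad \delta_m=\sum_{j=1}^rw_j\bigl(1-2\{m\theta_j\}\bigr). $$
In particular $\delta_m$ is bounded. For irrational $\theta$, the sequence of fractional parts $\{m\theta\}$ is uniformly distributed in $[0,1]$ (cf. \cite{Wey16}), so its averages tend to $\frac12$. Hence $S_m/m\to0$. Finally, each $b_p$ is finite, so $i(c^m)\to+\infty$ by Claim 1. As $\delta_m$ is bounded, this forces $\hat i(c)>0$, and Claim 2 is proved.

\medskip

{\bf Claim 3.} {\it The expansion (\ref{1.2}) holds for $c$.}

\medskip

For any fixed $a>0$, Taylor's formula gives
\begin{equation}
\sum_{m\ge1}e^{-mas}=\frac{1}{e^{as}-1}=\frac{1}{as}-\frac12+O(s),\qquad s\to0^+. \label{3.2}
\end{equation}
Put $y=e^{-s\hat i(c)}\in(0,1)$. Since $\delta_m$ is bounded, $e^{-s\delta_m}=1-s\delta_m+O(s^2)$ uniformly in $m$. Therefore, by (\ref{3.2}),
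\begin{equation}
\sum_{m\ge1}e^{-s\,i(c^m)}=\sum_{m\ge1}y^me^{-s\delta_m}=\frac{1}{\hat i(c)\,s}-\frac12-s\sum_{m\ge1}\delta_my^m+O(s). \label{3.3}
\end{equation}
Given $\epsilon>0$, Claim 2 provides a constant $C_\epsilon$ with $|S_m|\le\epsilon m+C_\epsilon$ for all $m$. Summing by parts, we get
$$ s\,\Bigl|\sum_{m\ge1}\delta_my^m\Bigr|=s(1-y)\Bigl|\sum_{m\ge1}S_my^m\Bigr|\le\frac{\epsilon sy}{1-y}+sC_\epsilon\le\frac{\epsilon}{\hat i(c)}+sC_\epsilon. $$
As $\epsilon$ is arbitrary, this term of (\ref{3.3}) tends to zero with $s$. This proves Claim 3.

\medskip

It remains to expand the two sides of (\ref{3.1}) as $s\to0^+$. By Claim 3, the left side is
\begin{equation}
\frac1s\sum_{k=1}^q\frac{1}{\hat i(c_k)}-\frac q2+o(1). \label{3.4}
\end{equation}
By (\ref{2.1}) and (\ref{3.2}), the right side is
\begin{align}
B(e^{-s})&=\left(1+\frac{1}{e^{2s}-1}+\frac{1}{e^{Ds}-1}\right)\sum_{j=1}^ne^{-(jd-1)s}\nonumber\\
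&=\left(\frac{D+2}{2Ds}+O(s)\right)\left(n-\frac{n(d(n+1)-2)}{2}\,s+O(s^2)\right)\nonumber\\
&=\frac{n(D+2)}{2Ds}-\frac{n(D+2)(d(n+1)-2)}{4D}+O(s). \label{3.5}
\end{align}
The coefficients of $1/s$ in (\ref{3.4}) and (\ref{3.5}) must agree, and then so must the constant terms. Thus
$$ q=\frac{n(D+2)}{2}\cdot\frac{d(n+1)-2}{D}. $$
For even $d$ we have $D=d(n+1)-2$, so $q=\frac{dn(n+1)}{2}$. For odd $d$ we have $n=1$ and $D=d-1$, so $q=d+1$. Theorem 1.1 is proved. \hfill\hb

\medskip

{\bf Remark 3.1.} The equality of the coefficients of $1/s$ reads $\sum_{k=1}^q1/\hat i(c_k)=\frac{n(D+2)}{2D}$, which recovers the mean index identity of \cite{Rad89} in the present situation. Also, ellipticity was used only to show that all the indices $i(c_k^m)$ have the same parity. So the proof applies unchanged under that assumption, which is the lacunarity condition of \cite{AM24}.

\end{document}
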